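# Autocorrelation function of billiard eigenstates beyond the wavelength scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bäcker and Schubert expanded the autocorrelation function of a billiard eigenstate in Bessel functions, with a remainder $O(E^{-1/2})$ at a fixed correlation length $r$. We show that the expansion holds for every eigenfunction in the whole range $r=o(\sqrt E)$, with remainder $O(((1+r)/\sqrt E)^{1-\eta})$ for any $\eta>0$. The range and the exponent are optimal. The loss $\eta$ disappears in the mean over eigenfunctions, and for averages over an interior region the remainder drops to $O((1+r)/E)$. For ergodic billiards, Berry's law holds in mean square uniformly over separations tending to zero, but it can fail at a fixed separation.

## 1 Introduction

High lying eigenfunctions of a quantum billiard look locally like superpositions of plane waves, whose directions are governed by the classical dynamics. The standard probe of this structure is the autocorrelation function. We consider real, normalized solutions of
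$$(\Delta+E)\psi=0\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\partial\Omega,\qquad E=k^2,$$
on a bounded domain $\Omega\subset\mathbb R^2$, extended by zero to the plane. Let $\rho$ be a real window, equal to a constant plus a function in $C_c^\infty(\mathbb R^2)$. For a separation $y=(r/k)(\cos\theta,\sin\theta)$ put
$$C_\rho(y)=\int\rho(q)\,\psi(q-y/2)\,\psi(q+y/2)\,dq .$$
We omit the index when $\rho=1$.

Berry [1] predicted $C\approx J_0(r)$ for chaotic systems. At fixed $r$ this follows for almost all eigenfunctions from quantum ergodicity [2, 3]. For an arbitrary eigenfunction, Bäcker and Schubert [4] obtained the correlation length expansion
$$C_\rho(y)=a_0J_0(r)+2\sum_{l\ge1}(-1)^l\,[a_l\cos2l\theta+b_l\sin2l\theta]\,J_{2l}(r)+\mathcal R_\rho(y).\tag{1}$$
Here $a_l$ and $b_l$ are the expectation values of the Weyl quantizations of $\rho(q)\cos2l\varphi$ and $\rho(q)\sin2l\varphi$, where $p=|p|\omega$ and $\omega=(\cos\varphi,\sin\varphi)$. The series sums to $\langle\psi,\mathrm{Op}(\rho\,e^{ik\omega\cdot y})\psi\rangle$.

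Their estimate $\mathcal R_\rho=O(E^{-1/2})$ is for fixed $r$. Its derivation is a sketch based on $(\sqrt{-\Delta}-k)\psi=0$, an equation which the extension by zero violates because of a source on the boundary.

Larger separations and boundary effects have been studied through random wave models and semiclassical spectral averages [5–8]. These do not bound $\mathcal R_\rho$ for a given state. Rigorous quantum ergodicity is known on logarithmically small balls in negative curvature [9, 10], and for fixed Fourier integral operators [11, 12]. We know of no estimate of $\mathcal R_\rho$ that is uniform in $r$. The aim of this work is to determine how far (1) is valid, and with what accuracy.

The paper is organized as follows. Section 2 gives two examples which limit what can be true. Section 3 contains the remainder estimates, and section 4 treats ergodic and mixed systems. The longer proofs are in the appendices. The letters $K$ and $c$ denote positive constants independent of $\psi$ and $y$.

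## 2 Examples of autocorrelation functions

First consider the unit square, with $\psi=2\sin(k_1q_1)\sin(k_2q_2)$, $(k_1,k_2)=k(\cos\varphi_0,\sin\varphi_0)$ and $\pi/12\le\varphi_0\le\pi/6$. For $y=(t,0)$, $0<t<1$, integration gives
$$C(y)=(1-t)\cos k_1t+k_1^{-1}\sin k_1t .$$

Up to an $L^1$ error $O(k^{-1}\log k)$, the density $|\hat\psi|^2$ is the average of four copies of $m(\xi_1)m(\xi_2)$, centred at $(\pm k_1,\pm k_2)$. Here $m$ is the probability density with characteristic function $(1-|s|)_+$, and $m(\xi)\le K\xi^{-2}$. At $p=(k_1,k_2)+\xi$ we have
$$k\omega_1=k_1+\xi_1\sin^2\varphi_0-\xi_2\sin\varphi_0\cos\varphi_0+O(|\xi|^2/k),$$
and the mean of $\min(2,t|\xi|^2/k)$ is $O(\sqrt{t/k})$. The series in (1) therefore equals $\cos(k_1t)(1-t\sin^2\varphi_0)(1-t\sin\varphi_0\cos\varphi_0)$ up to these errors, and
$$\mathcal R(y)=-t\cos(k_1t)\cos\varphi_0\,(\cos\varphi_0-\sin\varphi_0)+O\big(t^2+\sqrt{t/k}+k^{-1}\log k\big).$$
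So a positive fraction of the eigenfunctions satisfies
$$\sup_{r\le r_0,\ \theta}|\mathcal R|\ge c\,r_0/\sqrt E\qquad\text{for } K\log k\le r_0\le ck.\tag{2}$$

The second example is a row of $n\ge3$ unit squares, each with the same central disc removed. It unfolds to a dispersing billiard on a torus and is therefore ergodic [13]. Odd reflection extends each eigenfunction of one cell to an eigenfunction of the row, with period 2 along the row. These states make up a fraction $1/n$ of the spectrum, and at the separation $y=(2,0)$ they have
$$C(y)=1-2/n,\qquad\text{whereas } J_0(2k)\to0.\tag{3}$$

## 3 Expansion of the autocorrelation function

We call a billiard *regular* if it is a Lipschitz domain bounded by finitely many arcs, each smooth up to its ends and either straight or of nowhere vanishing curvature. Polygons, ellipses, the stadium, the Sinai billiard and the limaçon with $\varepsilon=0.3$ studied in [4] are regular. No assumption is made on the dynamics. Our main result is the following.

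**Theorem 1.** *Let $\Omega$ be regular and $\eta>0$. There is $K=K(\Omega,\rho,\eta)$ such that, for every eigenfunction and all $r$ and $\theta$,*
$$|\mathcal R_\rho|\le K\Big(\frac{1+r}{\sqrt E}\Big)^{1-\eta}.$$

By (2), the exponent cannot exceed 1 and the range $r=o(\sqrt E)$ cannot be enlarged. The next result needs no regularity. Let $d(q)$ be the distance from $q$ to the complement of $\Omega$.

**Theorem 2.** *For any bounded domain, any eigenfunction, $\delta\ge1/k$ and $N\ge1$,*
$$\sup_{|y|\le\delta}|\mathcal R_\rho(y)|\le K(\rho,N)\Big(\delta+\int_\Omega\frac{\psi^2\,dq}{(1+d/\delta)^{2N}}\Big).\tag{4}$$
*If the area of $\{0<d<t\}$ is $O(t)$, then for all $r_0\ge1$ and $E\ge E_1$*
$$\frac1{N(E)}\sum_{E_n\le E}\ \sup_{r\le r_0,\ \theta}|\mathcal R_{\rho,n}|\le K\frac{r_0}{\sqrt E},\tag{5}$$
*where $N(E)$ counts the eigenvalues up to $E$.*

The bound (5) covers the cardioid, and by (2) it is sharp. For a smooth boundary, Hassell and Tao [14, Lemma 3.2] give $\int_{d<t}\psi^2\le Kk^2t^3$. Then (4) with $N=2$ yields $|\mathcal R_\rho|\le K(1+r)^3/\sqrt E$, which proves the fixed-$r$ estimate of [4] with no loss.

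A window that avoids the boundary gains a further factor $E^{-1/2}$.

**Theorem 3.** *Let $\Omega$ be regular, $\rho\in C_c^\infty(\Omega)$ and $d_0=\operatorname{dist}(\operatorname{supp}\rho,\partial\Omega)$. For every eigenfunction and all $r\le d_0\sqrt E/20$,*
$$|\mathcal R_\rho|\le K(1+r)/E .$$

The three proofs have a common starting point. Write
$$D=-i\nabla,\qquad P=-\Delta-k^2,\qquad \lambda=\big||p|-k\big|,\qquad \mu_v=|\hat v|^2dp .$$
The remainder is $\mathcal R_\rho=\langle\psi,\mathrm{Op}(\rho G)\psi\rangle$, where
$$G=e^{ip\cdot y}-e^{ik\omega\cdot y}=(|p|^2-k^2)M,\qquad M=\frac{i\,\omega\cdot y}{|p|+k}\int_0^1e^{i\Theta_\tau}d\tau,\tag{6}$$
and $\Theta_\tau=\tau p\cdot y+(1-\tau)k\omega\cdot y$.

Let $\delta\ge\max(|y|,1/k)$. Take a smooth function $\vartheta$ of $|p|/k$, equal to 1 for $\lambda\le k/4$ and supported in $k/2\le|p|\le2k$. Put $G_\vartheta=G\vartheta$ and $M_\vartheta=M\vartheta$. From (6),
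$$|G|\le\min(2,\delta\lambda),\qquad|\partial^\gamma G_\vartheta|\le K_\gamma\delta^{|\gamma|},\qquad|\partial^\gamma M_\vartheta|\le K_\gamma\,\delta^{|\gamma|+1}/k.\tag{7}$$

If $\rho=\int e^{i\xi\cdot q}\hat\rho(d\xi)$, then for any bounded $b(p)$
$$\mathrm{Op}(\rho b)=\int e^{i\xi\cdot q/2}\,b(D)\,e^{i\xi\cdot q/2}\hat\rho(d\xi)=\int e^{i\xi\cdot q}\,b(D+\xi/2)\,\hat\rho(d\xi).\tag{8}$$
We apply the first form to $G-G_\vartheta$, splitting the integral at $|\xi|=k/4$, and the second form to $G_\vartheta$. This gives
$$\mathcal R_\rho=\langle\rho\psi,G_\vartheta(D)\psi\rangle+O\big(\delta+\mu_\psi(\lambda\ge k/8)\big).\tag{9}$$

The operators in (7) are local on the scale $\delta$. Indeed, commuting with a coordinate differentiates the symbol. So for squares $Q,Q'$ of side $\delta$ and every $j$,
$$\|1_Q\,G_\vartheta(D)\,1_{Q'}\|+\frac k\delta\|1_Q\,M_\vartheta(D)\,1_{Q'}\|\le K_j\big(1+\operatorname{dist}(Q,Q')/\delta\big)^{-j}.\tag{10}$$

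*Proof of Theorem 2.* Put $\nu=(1+d/\delta)^{-N}$. Choose $\chi$ equal to 1 for $d\le\delta$ and to 0 for $d\ge2\delta$, with $j$-th derivatives $O(\delta^{-j})$. Then
$$f:=P\big((1-\chi)\psi\big)=2\nabla\chi\cdot\nabla\psi+(\Delta\chi)\psi$$
is supported in $d\le2\delta$. Caccioppoli's inequality gives $\|f\|\le K(k/\delta)\|\nu\psi\|$. Hence
$$\mu_\psi(\lambda\ge k/8)\le2\|\chi\psi\|^2+Kk^{-4}\|f\|^2\le K\|\nu\psi\|^2 .$$

By (6), $G_\vartheta(D)\psi=G_\vartheta(D)\chi\psi+M_\vartheta(D)f$. Both $\chi\psi$ and $f$ live in $d\le2\delta$, so (10) and Schur's test give $\|\nu^{-1}G_\vartheta(D)\psi\|\le K\|\nu\psi\|$. Inserting both bounds in (9) proves (4).

Domination by the free heat kernel gives $\sum_{E_n\le E}\psi_n(q)^2\le KE$. The area assumption gives $\int_\Omega\nu^2\le K\delta$. So the states with $E/4<E_n\le E$ contribute at most $Kr_0\sqrt E$ to the sum in (5). Summing over dyadic ranges and using $N(E)\ge cE$ proves (5). ∎

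Theorem 1 does not follow from (4), because whispering gallery modes live in a layer of width about $k^{-2/3}$. For such states we use a cancellation. The operator $M(D)$ is a superposition of translations, and a translation into the billiard moves a wave off the source on the boundary. Appendix B carries this out. Theorem 3 is proved in appendix C.

## 4 Applications of the correlation length expansion

### 4.1 The rate of quantum ergodicity

It was proposed in [4] to measure the rate of quantum ergodicity through $\sigma_n(r)$, the root mean square of $C_n-J_0(r)$ over $\theta$. For regular billiards, Theorem 1 and Parseval's identity give, for every $n$,
$$\sigma_n(r)=\Big(2\sum_{l\ge1}(a_l^2+b_l^2)J_{2l}(r)^2\Big)^{1/2}+O\Big(\big((1+r)/\sqrt{E_n}\big)^{1-\eta}\Big).$$
The fluctuations are conjectured to have size $E^{-1/4}$ [5, 15]. The error is smaller than this for $r\le E^{1/4-\epsilon}$. For an interior window it is smaller throughout the range of Theorem 3.

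### 4.2 Ergodic and mixed systems

**Theorem 4.** *Let $\Omega$ be regular, and suppose that along almost every orbit the limiting distribution of directions has no atoms. If $y=y(E)$ satisfies $|y|\to0$ and $\sqrt E|y|\to\infty$, then*
$$\frac1{N(E)}\sum_{E_n\le E}C_n(y)^2\to0.\tag{11}$$
*If the billiard is ergodic, then for any $\delta(E)\to0$*
$$\sup_{|y|\le\delta(E)}\ \frac1{N(E)}\sum_{E_n\le E}\big[C_n(y)-J_0(k_n|y|)\big]^2\to0.\tag{12}$$

By (3), the condition $\delta(E)\to0$ cannot be dropped.

*Proof.* Passing to a subsequence, assume $y/|y|\to e$. Let $a(t)$ be the Liouville probability that $e\cdot\omega$ takes the same value at times $0$ and $t$.

The average of $a(t-t')$ over $[0,T]^2$ is the mean probability that two independent samples of $e\cdot\omega$ along an orbit of length $T$ coincide. By Birkhoff's theorem and the absence of atoms, it tends to zero as $T\to\infty$. Sampling times at random, we can therefore find $t_1,\dots,t_J$ for which $J^{-2}\sum_{i,j}a(t_i-t_j)^{1/2}$ is as small as we like.

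Let $H$ be the positive Dirichlet Laplacian, $U_t=e^{-it\sqrt H}$ and $S=1_\Omega e^{iy\cdot D}1_\Omega$. Since $C_n(y)=\langle\psi_n,U_{-t}SU_t\psi_n\rangle$ for all $t$,
$$C_n(y)^2\le\Big\|\frac1J\sum_jU_{-t_j}SU_{t_j}\psi_n\Big\|^2=\frac1{J^2}\sum_{i,j}\langle\psi_n,\mathcal V_{t_i-t_j}\psi_n\rangle,\qquad\mathcal V_t=U_{-t}S^*U_tS .$$

Put $h=E^{-1/2}$, and take $\phi\in C_c^\infty(0,2)$ with $0\le\phi\le1$ and $\phi=1$ on $[\epsilon,1]$. Appendix D shows that
$$\limsup h^2\,\big|\mathrm{tr}\,\mathcal V_t\,\phi(h\sqrt H)\big|\le K\,a(t)^{1/2},\tag{13}$$
with $K$ independent of $t$ and $\epsilon$. The states with $hk_n<\epsilon$ contribute $O(\epsilon^2)$ to (11). This proves (11).

For (12) it suffices to consider sequences $y(E)$ along which $\sqrt E|y|$ is bounded or tends to infinity. The first case follows from quantum ergodicity [2, 3] and the equicontinuity bound $|\nabla C_n|\le k_n$. The second follows from (11) and the decay of $J_0$. ∎

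## 5 Summary

In a regular billiard the correlation length expansion holds for every eigenfunction at all distances small compared with the billiard. The remainder is at most $r/\sqrt E$ up to an arbitrarily small loss in the exponent, and the square shows that this order is attained. This order comes from the boundary, since interior windows give $r/E$. In ergodic billiards Berry's law persists in mean square over the same range of distances.

We have not removed the loss $\eta$ in Theorem 1. We also do not know whether the supremum in (12) can be moved inside the sum.

## Appendix A. Estimates in terms of normal derivatives on the boundary

Let $\Omega$ be regular and let $u$ be the outer normal derivative of $\psi$. Then $P\psi=\sigma:=u\,ds|_{\partial\Omega}$ on $\mathbb R^2$. Rellich's identity (see [14], and [16, Ch. 4] for Lipschitz domains) states that for a smooth vector field $X$
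$$\int_{\partial\Omega}(X\cdot n)\,u^2\,ds=\int_\Omega\Big(2\,\partial_iX_j\,\partial_i\psi\,\partial_j\psi-\tfrac12(\Delta\operatorname{div}X)\,\psi^2\Big)dq .$$
A field with $X\cdot n\ge c$ gives $\|u\|\le Kk$. Dualizing the trace inequality $\|v\|^2_{L^2(\partial\Omega)}\le K\|v\|\,\|v\|_{H^1}$, we obtain
$$\int_{|p|\le\Lambda}|\hat\sigma|^2dp\le K\Lambda k^2\quad(\Lambda\ge1),\qquad\text{and hence}\qquad\mu_\psi(\lambda\ge k/8)\le K/k.\tag{14}$$

We also need the following bound for discs $B_\ell$ of radius $\ell\ge1/k$, known for smooth boundaries from [17]:
$$\int_{B_\ell}\big(\psi^2+k^{-2}|\nabla\psi|^2\big)\le K\ell.\tag{15}$$

To prove it, centre the discs at the origin and put $s_*=\sup_{\ell\ge L/k}\ell^{-1}\int_{B_\ell}\psi^2$. Use the Morawetz field $X=\nabla F$ with $F=(\ell^2+|q|^2)^{1/2}$. We have $|X|\le1$, $\nabla^2F\ge\ell^2F^{-3}$ and $|\Delta^2F|\le KF^{-3}$, so
$$\ell^{-1}\int_{B_{2\ell}}|\nabla\psi|^2\le K(k^2+s_*\ell^{-2}).$$
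Testing the eigenvalue equation with a cutoff gives
$$k^2\int_{B_\ell}\psi^2\le2\int_{B_{2\ell}}|\nabla\psi|^2+K\ell^{-2}\int_{B_{2\ell}}\psi^2 .$$
Thus $s_*\le K+Ks_*/L^2$, and a large fixed $L$ gives (15).

## Appendix B. Remainder estimate for individual eigenfunctions

We prove Theorem 1. Put $\delta=\max(|y|,1/k)$ and $\bar r=k\delta\ge1$. Since $\mathcal R_\rho$ is bounded, we may assume that $\delta$ is small. We may also assume $\eta<1$. By (9) and (14), it suffices to estimate $\langle\rho\psi,G_\vartheta(D)\psi\rangle$.

### B.1 Localization

Let $Z$ consist of the ends of the arcs and the points of curved arcs where the tangent is parallel to $y$. The number of these points is bounded uniformly in $y$. At a point $q$ of a curved arc, the angle between the tangent and the line $\mathbb Ry$ is at least $c\operatorname{dist}(q,Z)$.

Cover $\overline\Omega$ by discs of radius $K\delta^{1-\eta}$ around $Z$, together with Whitney discs. These have radius $\ell\ge\delta^{1-\eta}$, comparable to $c_1$ times their distance from $Z$, where $c_1$ is a small constant. In total $O(\log(1/\delta))$ discs are needed.

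Since $4\rho=(\rho+1)^2-(\rho-1)^2$, we can write $\rho=\sum\pm\chi^2$ on $\Omega$. Each $\chi$ is real, supported in one disc, and has $j$-th derivatives $O(\ell^{-j})$. Put $v=\chi\psi$. Then $Pv=f+\sigma_v$ with $\sigma_v=\chi\sigma$, and (15) gives
$$\|v\|+k^{-1}\|\nabla v\|\le K\ell^{1/2},\qquad\|f\|\le Kk\ell^{-1/2}.\tag{16}$$

Let $\tilde\chi$ be the indicator of the doubled disc. Then
$$\langle\chi^2\psi,G_\vartheta\psi\rangle=\langle v,G_\vartheta v\rangle+\langle v,[\chi,G_\vartheta]\tilde\chi\psi\rangle+\langle v,\chi G_\vartheta(1-\tilde\chi)\psi\rangle .$$
The commutator has norm $O(\delta/\ell)$ by (7), so the second term is $O(\delta)$ by (15). The third is $O((\delta/\ell)^j)$ for all $j$ by (10), hence also $O(\delta)$. It remains to prove, for each disc,
$$|\langle v,G_\vartheta(D)v\rangle|\le K\delta^{1-\eta}.\tag{17}$$
Summing over the discs and renaming $\eta$ then gives the theorem.

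For the discs around $Z$, (17) follows from (16). For a disc missing the boundary,
$$|\langle v,G_\vartheta v\rangle|=|\langle v,M_\vartheta f\rangle|\le K\delta .$$
If $c_1$ is small, every other disc meets only one arc, and that arc is a graph there.

### B.2 Straight arcs

Here $v$ lives in $q_2>0$. Take the Fourier transform in $q_1$ and put $\beta=k^2-p_1^2$. Then $-\tilde v''-\beta\tilde v=\tilde f$ on the half line, with $\tilde v(0)=0$. Testing with $\tilde v'$ and with $\tilde v$ gives
$$|\tilde v'(0)|^2\le2\|\tilde f\|\|\tilde v'\|,\qquad\|\tilde v'\|^2\le\beta_+\|\tilde v\|^2+\|\tilde f\|\|\tilde v\| .$$
Moreover $(p_2^2-\beta)\hat v=\hat f-(2\pi)^{-1/2}\tilde v'(0)$, and
$$\int_{|p_2^2-\beta|>k\Lambda}\frac{dp_2}{(p_2^2-\beta)^2}\le\frac{K}{k\Lambda\,\max(\beta,k\Lambda)^{1/2}} .$$
Combining these and integrating over $p_1$, we find for $\Lambda\ge1/\ell$
$$\mu_v(\lambda>\Lambda)\le K\Big(\frac{\|f\|\|v\|}{k\Lambda}+\frac{\|f\|^2}{k^2\Lambda^2}\Big)\le\frac K\Lambda .$$
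Together with $\|v\|^2\le K\ell$, this gives $\int\min(2,\delta\lambda)\,d\mu_v\le K\delta\log(1/\delta)$, which proves (17).

### B.3 Curved arcs: the normal derivative near glancing

Choose the $q_1$-axis tangent to the arc at a point of the disc. Then $v$ lives in $q_2\ge g(q_1)$. We extend $g$ to $\mathbb R$ so that
$$|g'|\le\epsilon:=K_0\ell,\qquad|g''|\le K,\qquad|g'''|\le K/\ell,$$
where $K_0\ge1$ depends only on $\Omega$. For small $c_1$ we have $100\epsilon\le1/10$ and $|y_2|\ge400\epsilon|y|$. Put
$$\alpha_0=\max\big(100\epsilon,\ \bar r^{-1/2}/10\big).$$

We need a Rellich estimate restricted to nearly glancing directions. Estimates in a similar spirit were proved for Neumann data in [18].

**Lemma.** *Let $\alpha_0\le\alpha\le1$. On the set $\{p_1\ge0,\ |p_2|\le4k\alpha,\ \lambda\le k\alpha^2\}$ we have $|\hat\sigma_v|\le K\sum_{j=1}^3|\hat\sigma_j|$. Here the $\sigma_j$ are measures on the graph of $g$ whose densities have squared $L^2$ norm at most $Kk^2\alpha$.*

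Since $v$ is real, the half plane $p_1\le0$ follows by symmetry.

*Proof.* Put $w(s,t)=v(s,g(s)+t)$ for $t>0$. In these coordinates $P=-X^2-\partial_t^2-k^2$, with $X=\partial_s-g'\partial_t$. Elliptic regularity and (16) give $\|w_{tt}\|\le Kk^2\ell^{1/2}$. Define
$$L=k\alpha^2,\qquad A=\big(1+(\partial_s-ik)/L\big)^{-1},\qquad V=Aw .$$
Then $\|A\|\le1$, $\|A\partial_s\|\le2k$ and $V(s,0)=0$. We shall use $\ell\le\alpha$ and $k\alpha^3\ge k\alpha^2\ell\ge\bar r\alpha^2\ge c$.

From $[P,\partial_s]=-(2Xg''-g''')\partial_t$ we get
$$PV=Af+L^{-1}A\big(2\partial_s(g''V_t)-2g'g''V_{tt}-g'''V_t\big).$$
Therefore
$$\|PV\|\le Kk\ell^{-1/2}+K\alpha^{-2}\|V_t\|.\tag{18}$$

By Plancherel's theorem, $k^2\|V\|^2-\|V_s\|^2\le kL\|w\|^2$. Testing $PV$ with $V$ then gives
$$\|V_t\|^2\le\|PV\|\|w\|+kL\|w\|^2+4\epsilon k\|w\|\|V_t\|\le Kk^2\alpha^2\ell+Kk\alpha\ell^{1/2}\|V_t\| .$$
Hence $\|V_t\|\le Kk\alpha\ell^{1/2}$, and (18) becomes $\|PV\|\le Kk\ell^{-1/2}$. Testing with $V_t$ yields
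$$\int(1+g'^2)\,|V_t(s,0)|^2ds=2\operatorname{Re}\langle PV,V_t\rangle\le Kk^2\alpha .$$

The measure $\sigma_v$ is $-(1+g'^2)w_t(s,0)\,ds$. Substituting $w=A^{-1}V$ and integrating by parts,
$$\hat\sigma_v(p)=-\frac1{2\pi}\int V_t(s,0)\Big[(1+g'^2)\Big(1+i\,\frac{p_1-k+p_2g'}L\Big)-\frac{2g'g''}L\Big]e^{-i(p_1s+p_2g)}ds .$$
On the given set $|p_1-k|+\epsilon|p_2|\le KL$. So the bracket is a sum of three products of a bounded function of $p$ and a bounded function of $s$. ∎

Let $\zeta$ be a smooth even function of $p_2/(k\alpha_0)$, equal to 1 for $|p_2|\le k\alpha_0/2$ and to 0 for $|p_2|\ge k\alpha_0$. We estimate the contributions of $(1-\zeta)G_\vartheta$ and $\zeta G_\vartheta$ separately.

### B.4 Transversal directions

On the support of $(1-\zeta)\vartheta$ we have $|\omega_2|\ge\alpha_0/4$, and we use $|G|\le\min(2,\delta\lambda)$. The region $\lambda\le1/\ell$ contributes $O(\delta)$ by (16). Elsewhere write $\hat v=(\hat f+\hat\sigma_v)/(|p|^2-k^2)$. The term with $\hat f$ contributes at most $K\delta\ell\|f\|^2/k^2\le K\delta$.

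For the term with $\hat\sigma_v$, consider the $O(\log(1/\delta))$ dyadic sectors $\alpha\le|\omega_2|\le2\alpha$ with $\alpha\ge\alpha_0/4$. Let $b(\omega)$ be a smooth majorant of one sector, supported in $\alpha/2\le|\omega_2|\le4\alpha$. A chord $Y$ of the graph has slope at most $\epsilon\le\alpha/25$. Two integrations by parts in the angle therefore give, for $k/2\le t\le2k$,
$$\Big|\int b(\omega)\,e^{it\omega\cdot Y}d\omega\Big|\le K\alpha\,(1+k\alpha^2|Y|)^{-2}.$$
By Schur's test, any measure $\sigma'$ on the graph with density $u'$ satisfies
$$\int b\,|\hat\sigma'(t\omega)|^2d\omega\le K\|u'\|^2/(k\alpha).$$

Apply the lemma with the parameter $\max(\alpha,\alpha_0,\sqrt{\lambda/k})$. It follows that the integral of $|\hat\sigma_v(t\omega)|^2$ over the sector is at most $Kk(1+\alpha^{-1}\sqrt{\lambda/k})$. The sector thus contributes at most
$$K\int_1^\infty\frac{\min(2,\delta\lambda)}{\lambda^2}\Big(1+\frac{\sqrt{\lambda/k}}\alpha\Big)d\lambda\le K\delta\log\frac1\delta+\frac{K\delta}{\alpha\sqrt{\bar r}}\le K\delta\log\frac1\delta .$$
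Hence $(1-\zeta)G_\vartheta$ contributes $O(\delta\log^2(1/\delta))$.

### B.5 Glancing directions

*Case 1: $\bar r\alpha_0^2\ge\delta^{-\eta}$.* Then $\delta=|y|$ and $\alpha_0=100\epsilon\ge\delta$, so
$$\bar r\alpha_0^2\ge\max(\delta^{-\eta},k\delta^3)\ge k^{\eta/4}.$$
Since $\mu_v$ and $\zeta\vartheta$ are even, we may replace $y$ by $-y$ and assume $y_2\le-4\alpha_0\delta$. With $m=\zeta M_\vartheta$,
$$\langle v,\zeta G_\vartheta v\rangle=\langle f,m(D)v\rangle+\langle\sigma_v,m(D)v\rangle .$$
The first term is $O(\delta)$ by (7) and (16).

In the second term, the kernel of $m(D)$ is evaluated between a point $q$ on the graph and a point $q+Y$ above it, so $Y_2\ge-\epsilon|Y_1|$. By (6), the kernel is an oscillatory integral with phase $\Theta_\tau(p)-p\cdot Y$, and
$$\nabla\Theta_\tau=\tau y+(1-\tau)\frac k{|p|}\big(y-(y\cdot\omega)\omega\big).$$
On the support of $m$ we have $|\omega_2|\le2\alpha_0$. Hence $\partial_2\Theta_\tau\le-\alpha_0\delta$ and $|\nabla\Theta_\tau|\le2\delta$.

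If $|Y_1|\le4\delta$, the $p_2$-derivative of the phase has modulus at least $\alpha_0\delta/2$. Otherwise its $p_1$-derivative has modulus at least $2\delta$. The amplitude varies on the scale $k\alpha_0$, and the $j$-th derivatives of the phase are $O(\delta k^{1-j})$ for $j\ge2$. Each integration by parts therefore gains a factor $(\bar r\alpha_0^2)^{-1}\le k^{-\eta/4}$. So the second term is $O(k^{-\infty})$.

*Case 2: $\bar r\alpha_0^2<\delta^{-\eta}$.* Here we use vertical translations. For $t\ne0$ and $j=0,1$ consider
$$F_j(t)=\big\langle Pv,\ (D_1/k)^j\,v(\cdot+te_2)\big\rangle .$$
For $t<0$ the translate vanishes near the graph, so $Pv$ may be replaced by $f$. For $t>0$ the same holds after exchanging the roles of the two factors, which is allowed because their singular supports are disjoint. By (16), $|F_j(t)|\le Kk$.

Put $\kappa=(k^2-p_2^2)^{1/2}$ and $m_\pm(p_2)=\zeta M(\pm\kappa,p_2)$, and define
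$$\Phi(p)=\frac{m_++m_-}2+\frac{p_1}\kappa\,\frac{m_+-m_-}2 .$$
Then $\Phi=\zeta M_\vartheta$ on the circle $|p|=k$.

Apart from the factor $e^{ip_2y_2}$, the functions $m_\pm$ and $km_\pm/\kappa$ have $C^1$ norm at most $K(\delta/k)(1+\bar r\alpha_0^2)$ in the variable $p_2/(k\alpha_0)$. Their Fourier transforms obey the same bound in $L^1$. Thus $\Phi(D)$ is a superposition of the operators occurring in $F_0$ and $F_1$, with total weight $O(\delta^{1-\eta}/k)$. Consequently
$$|\langle Pv,\Phi(D)v\rangle|\le K\delta^{1-\eta}.$$

The difference $\zeta M_\vartheta-\Phi$ is supported in the strip $|p_2|\le k\alpha_0$ and vanishes on the circle. Its $p_1$-derivative is $O(\delta^2/k)$, so it is bounded by $K(\delta/k)\min(\delta\lambda,1+\lambda/k)$. Its contribution is therefore at most
$$\frac{K\delta}{k^2}\int_{|p_2|\le k\alpha_0}\min(\delta,1/\lambda)\,\big(|\hat f|^2+|\hat\sigma_v|^2\big)\,dp .$$
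The term with $\hat f$ is $O(\delta^2/\ell)=O(\delta)$. For the other term, the lemma and Plancherel's theorem in $p_1$ give
$$\int_{|p_2|\le k\alpha_0,\ \lambda\le k\alpha^2}|\hat\sigma_v|^2dp\le Kk^3\alpha_0\alpha\qquad(\alpha_0\le\alpha\le1).$$
We split the range of $\lambda$ into three parts.

- The region $\lambda\le k\alpha_0^2$ contributes $O(\delta\,\bar r\alpha_0^2)=O(\delta^{1-\eta})$.
- The dyadic regions $k\alpha^2/4\le\lambda\le k\alpha^2$ contribute $O(\delta\alpha_0/\alpha)$ each, with sum $O(\delta)$.
- The region $\lambda\ge k/4$ contributes $O(\delta)$, by Plancherel's theorem and $\|u\|\le Kk$.

This proves (17) in all cases, and with it Theorem 1. ∎

## Appendix C. Remainder estimate for interior windows

We prove Theorem 3, and may assume $k\ge20$. Put $\Lambda=1+r/d_0\le k/10$. Let $\phi$ be a smooth function of $|p|/\Lambda$, equal to 1 for $|p|\le\Lambda$ and to 0 for $|p|\ge2\Lambda$.

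By (14), $\mu_\psi(|p|\le\Lambda')\le K\Lambda'/k^2$ for $1\le\Lambda'\le k/2$. With (8) and the decay of $\hat\rho$, this shows that $G\phi$ contributes $O(\Lambda/E)$ to $\mathcal R_\rho$.

For the rest put $M_1=(1-\phi)M$, so that $|M_1|\le r/E$. Formula (8) gives the exact identity
$$\mathrm{Op}\big(\rho\,(1-\phi)G\big)=\tfrac14\mathrm{Op}\big((\Delta\rho)M_1\big)+\tfrac12\big(P\,\mathrm{Op}(\rho M_1)+\mathrm{Op}(\rho M_1)\,P\big).$$
The first operator has norm $O(r/E)$. Since $P\psi=\sigma$, the other two give terms of the form
$$\int_{\partial\Omega}u(q)\,\langle h_q,\psi\rangle\,ds,\qquad h_q(q')=\rho\Big(\frac{q+q'}2\Big)\check M_1\big(\pm(q-q')\big),$$
where $\check M_1$ is the kernel of $M_1(D)$.

On the support of $h_q$ we have $|q-q'|\ge2d_0$. On the support of $M_1$ we have $|\nabla\Theta_\tau|\le|y|+r/|p|\le1.05\,d_0$. Each integration by parts in $p$ thus gains a factor $|p|^{-1}$, and $\|h_q\|_{C^2}\le Kr/E$.

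The equation $P\psi=\sigma$ gives $k^2\langle h_q,\psi\rangle=-\langle\Delta h_q,\psi\rangle-\langle h_q,\sigma\rangle$. Hence $|\langle h_q,\psi\rangle|\le Kr/(kE)$. Since $\|u\|\le Kk$, the boundary terms are $O(r/E)$. ∎

## Appendix D. Estimating the trace

We prove (13), using the following standard facts for piecewise smooth billiards [3, 12]. Here $\Phi_t$ is the unit speed billiard flow and $\mathrm{Op}_h$ is the semiclassical quantization.

- Almost every orbit has only transversal reflections at smooth boundary points, finitely many in finite time.
- Egorov's theorem $U_{-t}\mathrm{Op}_h(b)U_t=\mathrm{Op}_h(b\circ\Phi_t)+O(h)$ holds in norm, for $b$ compactly supported on endpoints of such orbits with interior starting and end points.
- For interior symbols, $\mathrm{Op}_h(b)\phi(h\sqrt H)=\mathrm{Op}_h(b\,\phi(|p|))+O(h)$, and the local Weyl law holds.

Time averaging followed by a trace estimate is also the method of [11, 12]. The difference here is that the translation shrinks with $h$.

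Let $\mathcal G$ be the open set of interior points $(q,p)$, $p\neq0$, whose orbit up to time $t$ is of the above kind, ends in the interior, and has final momentum $p_t$ with $e\cdot p_t\ne e\cdot p$. Take $b\in C_c^\infty(\mathcal G)$ with $0\le b\le1$, and put $B=\mathrm{Op}_h(b)$. The Cauchy–Schwarz inequality and the Weyl laws give
$$\limsup h^2\big|\mathrm{tr}\,\mathcal V_t(1-B)\phi(h\sqrt H)\big|\le K\Big(\int_{\Omega\times\mathbb R^2}\phi(|p|)(1-b)^2\Big)^{1/2}.$$
The infimum of the right side over $b$ is at most $Ka(t)^{1/2}$. It remains to show that the trace with $B$ in place of $1-B$ is $o(h^{-2})$.

Write $y=se'$, with $s\to0$ and $e'\to e$. Choose a real $b_1\in C_c^\infty(\Phi_t\mathcal G)$ equal to $e'\cdot p$ near $\Phi_t(\operatorname{supp}b)$. Applied to $U_tSB$, the operator $S^*$ agrees with $\exp(-is\,\mathrm{Op}_h(b_1)/h)$ up to $o(1)$ in norm.

Put $Q=\mathrm{Op}_h(b_1\circ\Phi_t)$. By Duhamel's formula, the $O(h)$ error in Egorov's theorem changes the exponential by only $O(s)$. Since $B$ is localized in a bounded part of phase space, norm errors $o(1)$ change the trace by $o(h^{-2})$. So the trace equals
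$$\mathrm{tr}\big(e^{-isQ/h}\,e^{iy\cdot D}\,\mathrm{Op}_h(b\phi)\big)+o(h^{-2}).$$

The short time WKB parametrix [19, §10.2] writes this as $(2\pi h)^{-2}\iint e^{i\Psi/h}b_2\,dq\,dp+o(h^{-2})$. The amplitude $b_2$ is a bounded symbol supported near $\operatorname{supp}b$. The Hamilton–Jacobi equation gives, with all derivatives,
$$\Psi=s\big(e'\cdot(p-p_t)+O(s)\big).$$

The momentum $p_t$ is homogeneous of degree one in $p$. Therefore $p\cdot\partial_p\Psi=s\,(e'\cdot(p-p_t)+O(s))$, which has modulus at least $cs$ on the support of $b_2$. One integration by parts gains the factor $h/s=(\sqrt E|y|)^{-1}\to0$. This proves (13). ∎
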